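\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,parskip}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RK}{\mathcal R_{K\ge 0}}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\HP}{\mathbb H\mathrm P}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Deformations of open nonnegatively curved manifolds]
{Embedding calculus and deformations of open nonnegatively curved manifolds}
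\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an open nonnegatively curved manifold whose soul has codimension at least three and no nowhere zero normal field. We prove that each path-component of the space of complete nonnegatively curved metrics on $V$ has nonzero rational homotopy groups in explicit degrees, and has $p$-torsion in infinitely many homotopy groups for every prime $p$. The manifold need not be spin, and the soul may be flat. We also observe that the index-theoretic classes previously proposed in this space are null-homotopic, and replace them by nontrivial ones when the soul has codimension one or two.
\end{abstract}
\maketitle

\section{Introduction}

The diffeomorphism group of an open connected $n$-manifold $V$ acts by pullback on the space $\RK(V)$ of complete metrics of nonnegative sectional curvature. Thus every homotopy class of diffeomorphisms gives a homotopy class of metrics, and the problem is to decide when the latter is nonzero. The main geometric tool is the theorem of Cheeger and Gromoll~\cite{CG}. It says that each metric in $\RK(V)$ has a \emph{soul}, a closed totally convex submanifold whose normal bundle is diffeomorphic to $V$.

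The main theorem of I.~Belegradek's paper~\cite{Bel} states that $\pi_{m-n}(\RK(V),g)$ contains an element of order two for $m\ge n\ge 6$ and $m\equiv 0,1 \pmod 8$. It assumes that $V$ is spin and that the soul is not flat. It also assumes that either $V$ is a closed manifold times $\R$, or else the normal sphere bundle to the soul has no section and the normal exponential map is a diffeomorphism for all metrics in the path-component of $g$. The elements proposed there come from diffeomorphisms supported in a disk, as in the work of N.~Hitchin~\cite{Hit} on closed manifolds. In an open manifold the disk can be pushed to infinity, and we show in Proposition~\ref{prop: null} that \emph{all these elements are trivial}. So a different source of homotopy classes is needed.

We find one that requires no spin structure, allows flat souls, and places no condition on the exponential map. It gives torsion at all primes, as well as elements of infinite order.

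\begin{thm}\label{thm: main}
Let $(V,g)$ be an open connected complete $n$-manifold of $K\ge 0$ whose soul has dimension $k\le n-3$. Suppose that the normal sphere bundle to the soul has no section, and write $\pi_j=\pi_j(\RK(V),g)$.
\begin{itemize}
\item[(a)] For every prime $p$ the group $\pi_j$ has an element of order $p$ for infinitely many even $j$ and for infinitely many odd $j$. If $n\ge 12$, this happens for infinitely many $j$ in each residue class modulo $4$.
\item[(b)] If $k\le 2i\le n-2$, then $\pi_{4i-1}$ has an element of infinite order.
\item[(c)] There is an integer $d>0$ such that for all $j\ge 2$ the group $\pi_j\otimes\Z[\frac1d]$ contains a copy of
\[
\bigoplus_{k\le 2i\le n-2}\pi_j(S^{4i-1})\otimes\Z[\tfrac1d].
\]
\end{itemize}
\end{thm}

At least one integer $i$ satisfies the inequalities in (b). For a prime $p$ not dividing $2d$, part (c) and the $\alpha$-family in the homotopy groups of spheres~\cite{Tod, Ada} give elements of order $p$ in all the degrees $4i-2+2t(p-1)$ with $t\ge 1$.

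For souls of codimension one or two, index theory does apply once Hitchin's classes are suspended in the directions normal to the soul. This changes the degree from $m-n$ to $m-k$.

\begin{thm}\label{thm: low}
Let $(V,g)$ be an open connected complete $n$-manifold of $K\ge 0$ with a non-flat $k$-dimensional soul $S$, and let $m\ge n\ge 6$. Then $\pi_{m-k}(\RK(V),g)$ has an element of order two in each of the following cases:
\begin{itemize}
\item[(i)] $k=n-1$, $S$ is spin, and $m\equiv 0,1\pmod 8$;
\item[(ii)] $k=n-1$, $V$ is spin, and $m\equiv 0\pmod 8$;
\item[(iii)] $k=n-2$, $S$ is spin, $V$ is orientable, the normal circle bundle to $S$ has no section, and $m\equiv 0,1\pmod 8$.
\end{itemize}
\end{thm}

The two theorems give elements of order two in infinitely many degrees for every manifold in \cite[Theorem 1.1]{Bel}, except those with a non-spin soul of codimension two. They do not recover all the degrees asserted there. Theorem~\ref{thm: low}(ii) gives the positive degrees $m-n$ with $m\equiv 1\pmod 8$ in codimension one, whereas Theorem~\ref{thm: main} does not place $2$-torsion in any prescribed degree. We do not know whether the remaining assertions of \cite[Theorem 1.1]{Bel} hold.

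\begin{cor}\label{cor: examples}
The conclusions of Theorem~\textup{\ref{thm: main}} hold for every $g\in\RK(V)$, with $k$ the dimension of the base, if $V$ is the total space of one of these bundles:
\begin{itemize}
\item[(1)] the tangent bundle to a compact connected homogeneous space of a compact Lie group, of dimension $\ge 3$ and nonzero Euler characteristic, such as $S^{2a}$, $\RP^{2a}$, $\CP^a$ or $\HP^{a}$ with $a\ge 2$;
\item[(2)] a nontrivial $\R^3$-bundle over $S^4$, $S^5$ or $S^7$;
\item[(3)] an $\R^4$-bundle over $S^4$ with nonzero Euler class;
\item[(4)] a non-spin orientable $\R^3$-bundle over $\CP^2$ whose sphere bundle has no section;
\item[(5)] the tautological quaternionic line bundle over $\HP^a$ with $a\ge 1$;
\item[(6)] the sum of $l$ copies of the tautological line bundle over $\RP^a$, where $3\le l\le a$;
\item[(7)] the product of three or more open M\"obius bands;
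\item[(8)] the product of a bundle in \textup{(1)--(7)} and any closed connected manifold of $K\ge 0$.
\end{itemize}
\end{cor}

The classes in Theorem~\ref{thm: main} come from families of diffeomorphisms that rotate the tangent spaces of $V$ in a way no family of souls can follow. Let $\Bun(TV)$ be the space of continuous maps $TV\to TV$ that take each fiber by a linear isomorphism onto a fiber. Those covering the identity of $V$ form the gauge group $\Gau(TV)$.

\begin{thm}\label{thm: realize}
Let $V$ be the total space of a smooth vector bundle of rank $\ge 3$ over a closed connected manifold, let $n=\dim V\ge 6$, and let $x\in V$. If $2\le 2i\le n-2$, then there are pointed maps
\[
\delta\colon S^{4i-1}\to\Diff V\qquad\text{and}\qquad \gamma\colon S^{4i-1}\to\Gau(TV)
\]
such that the differential $d\delta$ is homotopic to $\gamma$ as a pointed map to $\Bun(TV)$, and the vector bundle over $S^{4i}$ with clutching function $\gamma_x\colon S^{4i-1}\to GL(T_xV)$ has nonzero Pontryagin class $p_i$.
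\end{thm}

Theorem~\ref{thm: main} is deduced as follows. By~\cite{BFK} the soul depends continuously on the metric. Its tangent bundle extends to a subbundle of $TV$, uniquely up to a contractible choice. Evaluating this subbundle at $x$ gives a Gauss map from $\RK(V)$ to the Grassmannian of $k$-planes in $T_xV$. Since the normal sphere bundle has no section, we have $n-k\le k\le 2i$, so no multiple of $\gamma_x$ comes from $SO(k)\times SO(n-k)$. Hence the Gauss map sends the sphere of metrics $\delta^*g$ to a class of infinite order. Finally, the Grassmannian is a finite complex, and Miller's solution of the Sullivan conjecture forces any space through which this class factors to have $p$-torsion in infinitely many homotopy groups.

Much of the earlier work on $\RK(V)$ concerns its path-components, see e.g.~\cite{KPT, BKS1, DKT}. Nonzero higher homotopy groups were first found by Belegradek, Farrell and Kapovitch~\cite{BFK}, for products of certain vector bundles with spheres of large dimension, and Bustamante, Farrell and Jiang~\cite{BFJ} made these dimensions explicit. Their classes are rational and lie in the pseudoisotopy stable range, so for each $V$ they occupy finitely many degrees. Apart from~\cite{Bel} we know of no result concerning infinitely many degrees.

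Several of our methods are borrowed. The idea of altering Pontryagin classes by means of embedding calculus is due to M.~Weiss~\cite{Wei}, and was developed by M.~Krannich and A.~Kupers~\cite{KK3}. Theorem~\ref{thm: realize} applies it to smooth open manifolds. The passage from a rational class to torsion elaborates on the proof of Serre's conjecture by C.~McGibbon and J.~Neisendorfer~\cite{MN}, see also~\cite{Zab}. Theorem~\ref{thm: low} keeps from~\cite{Bel} the idea of using the classes of~\cite{Hit, CSS}. Its comparison of souls of small codimension is in the spirit of~\cite{BKS2}.

{\bf Convention:} as in~\cite{Bel, BFK}, spaces of metrics, diffeomorphisms and embeddings carry the topology of $C^\infty$ convergence on compact sets. References to~\cite{Bel} are to the arXiv version.

{\bf Structure of the paper.}
Section~\ref{sec: null} explains why diffeomorphisms supported in a disk contribute nothing. Theorem~\ref{thm: realize} is proved in Section~\ref{sec: realize}, and Section~\ref{sec: torsion} supplies the homotopy theory behind Theorem~\ref{thm: main}(a). In Section~\ref{sec: proofs} we prove Theorems~\ref{thm: main} and~\ref{thm: low} and Corollary~\ref{cor: examples}.

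\section{The disk orbit map is null-homotopic}\label{sec: null}

Fix a smooth disk $D^n$ in an open connected $n$-manifold $V$, and regard $\Diff(D^n,\partial)$ as the group of diffeomorphisms of $V$ supported in $D^n$. The following is a form of the well-known Alexander trick towards infinity.

\begin{prop}\label{prop: null}
The inclusion $\Diff(D^n,\partial)\to\Diff V$ is null-homotopic as a pointed map. Hence so is the orbit map $\Diff(D^n,\partial)\to\RK(V)$ through any metric.
\end{prop}

\begin{proof}
Shrink $D^n$ and slide it along a properly embedded ray. By isotopy extension we get a path $u_t$, $t\in[0,\infty)$, in $\Diff V$ with $u_0=\mathrm{id}$ such that any given compact set is disjoint from $u_t(D^n)$ for all large $t$. Set $h_t(\phi)=u_t\phi u_t^{-1}$ and $h_\infty(\phi)=\mathrm{id}$. For large $t$ all the diffeomorphisms $h_t(\phi)$ equal the identity on a given compact set. Thus $h$ is continuous on $[0,\infty]\times\Diff(D^n,\partial)$. The orbit map factors through $\Diff V$, which gives the second claim.
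\end{proof}

\begin{rmk}
Theorem 4.1 of~\cite{Bel} would convert this null-homotopy into one through metrics with invertible Dirac operator on a closed spin manifold, contrary to~\cite{CSS}. So that theorem is incorrect as stated. The last step of its proof asserts that the metrics indexed by the boundary of the parameter disk agree on the neck. These metrics are built from a family of isotopies $\iota_y$ and a contraction of the parameter disk, and neither need be constant along the boundary. The objection does not concern the homotopy density theorem \cite[Theorem 1.3]{Bel}.
\end{rmk}

\section{Realizing gauge transformations by diffeomorphisms}\label{sec: realize}

This section is devoted to Theorem~\ref{thm: realize}. Let $S$ be the zero section of $V$, let $k=\dim S\le n-3$, and let $\tau\colon V\to BO(n)$ classify $TV$.

Given a map $\sigma\colon V\to B$, let $\Map_B(V,V)$ be the homotopy fiber over $\sigma$ of the map $\Map(V,V)\to\Map(V,B)$ that sends $f$ to $\sigma\circ f$. There is a map
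\begin{equation}\label{form: gauge}
\Omega_\sigma\Map(V,B)\longrightarrow\Map_B(V,V),
\end{equation}
natural in $B$. For $\sigma=\tau$ it is equivalent to the inclusion $\Gau(TV)\to\Bun(TV)$.

Let $E_n$ be the little $n$-disks operad and $E_{n,\le r}$ its truncation to arities $\le r$. A superscript $\Q$ denotes rationalization, and $\Aut$ denotes the space of derived homotopy automorphisms. Set $B_r=B\Aut(E_{n,\le r})$. The $O(n)$-action on $E_n$ defines a map $BO(n)\to B_r$. We use four known results.

\begin{itemize}
\item[(E1)] The map from $\Emb(V,V)$ to the stage $T_r\Emb(V,V)$ of the embedding calculus tower is $(r(n-k-2)-k+1)$-connected, because $V$ has a proper Morse function with all indices $\le k\le n-3$. The map to the first stage is the differential $\Emb(V,V)\to\Bun(TV)$. See \cite[Section 2]{GW}, which relies on~\cite{GK}.

\item[(E2)] There is a homotopy cartesian square
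\[
\begin{CD}
T_r\Emb(V,V) @>>> T_r\Emb^p(V,V)\\
@VVV @VVV\\
\Map_{BO(n)}(V,V) @>>> \Map_{B_r}(V,V)
\end{CD}
\]
whose left arrow is the map to the first stage and whose bottom arrow is induced by $BO(n)\to B_r$. The definition of the upper right corner will not matter. See \cite[Theorem A]{KK2} and the discussion of particle embedding calculus that follows it. An earlier version is \cite[Theorem 5.1]{BW}.

\item[(E3)] For finite $r$ the map $\Aut(E_{n,\le r})\to\Aut(E^\Q_{n,\le r})$ is a rationalization on the identity components~\cite{FTW, KK1}.

\item[(E4)] The composite $BSO(n-2)\to BO(n)\to B\Aut(E_n^\Q)$ is null-homotopic. See~\cite{KK3} and the survey~\cite{Kup}, where homeomorphisms of $\R^{n-2}$ are allowed in place of rotations. The version over the reals goes back to Khoroshkin and Willwacher \cite[Theorem 1.1]{KW}.
\end{itemize}

Fix $r$, and let $Y$ be the rationalization of the universal cover of $B_r$. By (E3) and (E4) the map $BSO(n-2)\to Y$ is null-homotopic. Let $q$ be the largest odd integer less than $n$.

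\begin{lem}\label{lem: odd}
The map from $BSO(q)$ to each Postnikov stage $P_dY$ is null-homotopic.
\end{lem}

\begin{proof}
If $n$ is odd, then $q=n-2$ and there is nothing to prove. Let $n$ be even, so that $q=n-1$. The restriction from $BSO(n-1)$ to $BSO(n-2)$ sends the top Pontryagin class to the square of the Euler class and preserves the other Pontryagin classes. So it is injective on cohomology with coefficients in any rational vector space.

We induct on $d$, starting from the contractible space $P_1Y$. If the map to $P_{d-1}Y$ is null-homotopic, then the map to $P_dY$ factors through the fiber $K(\pi_dY,d)$ by means of a class $c\in H^d(BSO(q);\pi_dY)$. A rational loop space has trivial Postnikov invariants, so the connecting map $\Omega P_{d-1}Y\to K(\pi_dY,d)$ is null-homotopic. Hence a map into $K(\pi_dY,d)$ that becomes null-homotopic in $P_dY$ is itself null-homotopic. It follows that $c$ restricts to zero on $BSO(n-2)$, and therefore $c=0$.
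\end{proof}

\begin{lem}\label{lem: torsion image}
Let $X$ be a finite connected complex, let $\xi\colon X\to BO(q)$, and let $j\ge 3$. Then every element in the image of
\[
\pi_j(\Map(X,BO(q)),\xi)\longrightarrow\pi_j\Map(X,B_r)
\]
has finite order.
\end{lem}

\begin{proof}
Suppose first that $\xi$ is orientable. Replacing $BO(q)$ and $B_r$ by their universal covers does not change the two groups. Since $X$ is finite, rationalizing the target tensors $\pi_j$ of the mapping space with $\Q$, see \cite[Chapter II]{HMR}. Replacing $Y$ by $P_dY$ with $d>j+\dim X$ has no further effect on $\pi_j$. Now apply Lemma~\ref{lem: odd}.

If $\xi$ is not orientable, let $\tilde X\to X$ be its orientation cover. It is enough to show that for all $j\ge 3$ the map
\[
\pi_j\Map(X,B_r)\otimes\Q\longrightarrow\bigl(\pi_j\Map(\tilde X,B_r)\otimes\Q\bigr)^{\Z_2}
\]
is an isomorphism. We prove this for subcomplexes of $X$, adding one cell at a time. Attaching an $e$-cell gives a restriction fibration of mapping spaces with fiber $\Omega^eB_r$. Upstairs the fiber is $\Omega^eB_r\times\Omega^eB_r$, and the deck transformation swaps the factors. Taking $\Z_2$-invariants is exact on rational vector spaces, so the five lemma completes the induction.
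\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: realize}]
Use (E1) to fix $r$ such that $\Emb(V,V)\to T_r\Emb(V,V)$ is onto on $\pi_{4i-1}$. Since $V\simeq S$ and $q>k$, the map $\tau$ lifts to a map $\xi\colon V\to BO(q)$.

As $q$ is odd, $BO(q)\simeq BSO(q)\times B\Z_2$, and the Pontryagin classes identify the rationalization of $BSO(q)$ with the product of the spaces $K(\Q,4a)$ for $1\le a\le\frac{q-1}{2}$. For maps into such a product, evaluation at a point is onto on homotopy groups at any basepoint. The inequality $2i\le n-2$ gives $i\le\frac{q-1}{2}$. Hence some element of $\pi_{4i}(\Map(V,BO(q)),\xi)$ evaluates at $x$ to a bundle over $S^{4i}$ with $p_i\ne 0$. By Lemma~\ref{lem: torsion image} a nonzero multiple of this element dies in $\pi_{4i}\Map(V,B_r)$. Let $\gamma$ represent the image of that multiple in
\[
\pi_{4i}(\Map(V,BO(n)),\tau)\cong\pi_{4i-1}\Gau(TV).
\]
By naturality of (\ref{form: gauge}), the class of $\gamma$ in $\pi_{4i-1}\Bun(TV)$ maps to zero in $\pi_{4i-1}\Map_{B_r}(V,V)$. By (E2) it lifts to $T_r\Emb(V,V)$, and hence to a pointed map $e\colon S^{4i-1}\to\Emb(V,V)$ with $de\simeq\gamma$.

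Let $N\subset V$ be the unit disk bundle. The restriction $\Diff V\to\Emb(N,V)$ is a fibration~\cite{Pal}. Its fiber over the inclusion is contracted by the homotopy $\phi_t(v)=t\phi(v/t)$, $t\in[1,\infty)$, with $\phi_\infty=\mathrm{id}$. So there is a pointed map $\delta\colon S^{4i-1}\to\Diff V$ with $\delta|_N\simeq e|_N$. Restricting bundle maps from $TV$ to $TV|_N$ is a weak equivalence, and therefore $d\delta\simeq de\simeq\gamma$.
\end{proof}

\section{A rational class forces torsion}\label{sec: torsion}

In this section maps and homotopies are pointed.

\begin{thm}\label{thm: torsion}
Let $m\ge 7$ be odd, let $Z$ be a finite connected complex with finite fundamental group, and let $Y$ be any space. Suppose that a composite $S^m\to Y\to Z$ has infinite order in $\pi_mZ$. Then for every prime $p$ the group $\pi_jY$ has an element of order $p$ for infinitely many $j$ of each parity. If $m\ge 17$, this happens for infinitely many $j$ in each residue class modulo $4$.
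\end{thm}

\begin{proof}
Passing to a CW approximation and to universal covers, we may assume that $Y$ and $Z$ are simply-connected complexes. Let $\hat Z$ be the $p$-completion of $Z$. The map $Y\to\hat Z$ factors through the $p$-localization of $Y$, so we may also assume that $Y$ is $p$-local. Then all torsion in $\pi_*Y$ is $p$-primary. The composite $S^m\to Y\to\hat Z$ has infinite order in $\pi_m\hat Z$, which is the $p$-completion of the finitely generated group $\pi_mZ$.

Friedlander and Mislin \cite[Theorem 3.1]{FM} deduced from Miller's theorem~\cite{Mil} that the pointed mapping space $\Map_*(BG,\hat Z)$ is weakly contractible for every compact Lie group $G$. Hence $\Map_*(C,\hat Z)$ is weakly contractible if $C$ is either $BS^1=\CP^\infty$ or the mapping cone of $BS^1\to BS^3$. The latter is the Thom space of the adjoint $\R^3$-bundle over $\HP^\infty$. Thus $C$ has a basepoint and one cell in each of the dimensions $c, c+q, c+2q,\dots$, where $(c,q)$ is $(2,2)$ in the first case and $(3,4)$ in the second. We use the second case only when $m\ge 17$.

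Fix $s\in\{1,\dots,q\}$ and $M>m$. It suffices to find $j>M$ with $j\equiv m-s\pmod q$ such that $\pi_jY$ has torsion. Set $t=m-s(c+1)$, and note that $t\ge 1$. Let $A$ be the $M$-skeleton of $C$, and put
\[
X=\Sigma^t(C/A)^{\wedge s},\qquad L=\Sigma^t(\Sigma A)^{\wedge s}.
\]
Apart from the basepoint, the cells of $X$ have dimensions greater than $M$ and congruent to $t+sc=m-s$ modulo $q$. The complex $L$ is finite. Its bottom cell has dimension $m$, and it has no cell of dimension $m+1$.

The restriction $\Map_*(C,\hat Z)\to\Map_*(A,\hat Z)$ is a fibration with weakly contractible total space. So the connecting map $\partial\colon C/A\to\Sigma A$ induces a weak equivalence on $\Map_*(-,\hat Z)$. By the exponential law, so does the smash product of $\partial$ with the identity of any complex. Changing one factor at a time, we see that $\Sigma^t\partial^{\wedge s}\colon X\to L$ induces a bijection $[L,\hat Z]\to[X,\hat Z]$.

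Lemma~\ref{lem: sphere} below gives a map $L\to S^m$ of nonzero degree on the bottom cell. The composite $L\to S^m\to Y\to\hat Z$ is essential on that cell, and therefore
\[
X\longrightarrow L\longrightarrow S^m\longrightarrow Y\longrightarrow\hat Z
\]
is essential. It is then essential on some skeleton $X^{(d)}$, because the groups $[\Sigma X^{(d)},\hat Z]$ form a tower of compact groups and so have trivial $\lim^1$.

The skeleton $X^{(d)}$ is a suspension. The group $[X^{(d)},S^m]$ is finite, since $\pi_jS^m$ is finite for $j>m$. We have just shown that its image in $[X^{(d)},Y]$ is nontrivial, so the latter group has torsion. By Lemma~\ref{lem: torsion-free} below, $\pi_jY$ has torsion for some $j$ that is the dimension of a cell of $X$.
\end{proof}

We finish with the two lemmas quoted in the proof.

\begin{lem}\label{lem: sphere}
If $L$ is a finite complex, $m\ge 3$ is odd, and $z\in H^m(L;\Q)$, then some map $L\to S^m$ pulls back the fundamental class to $\lambda z$ with $\lambda\neq 0$.
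\end{lem}

\begin{proof}
Since $m$ is odd, $K(\Q,m)$ is the telescope of a sequence of self-maps of $S^m$ of nonzero degrees. A map from $L$ lands in a finite stage of the telescope.
\end{proof}

\begin{lem}\label{lem: torsion-free}
Let $X$ be the reduced suspension of a finite complex that has one $0$-cell and no two cells in consecutive dimensions. If $\pi_jY$ is torsion-free for each $j>0$ such that $X$ has a $j$-cell, then the group $[X,Y]$ is torsion-free.
\end{lem}

\begin{proof}
We induct over the skeleta, using the exact sequence of groups
\[
[\Sigma X^{(j-1)},Y]\longrightarrow\bigoplus_{j\text{-cells}}\pi_jY\longrightarrow[X^{(j)},Y]\longrightarrow[X^{(j-1)},Y].
\]
The first arrow is precomposition with the suspensions of the attaching maps $\beta\colon S^{j-1}\to X^{(j-1)}$. Each $\beta$ is zero on reduced homology, because there are no $(j-1)$-cells. The same is then true of the adjoint $S^{j-1}\to\Omega\Sigma X^{(j-1)}$ of $\Sigma\beta$. The rational Hurewicz map of a connected loop space is injective~\cite[Appendix]{MM}, so $\Sigma\beta$ has finite order. As $\pi_jY$ is torsion-free, the first arrow is zero. Hence $[X^{(j)},Y]$ is an extension of torsion-free groups.
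\end{proof}

\section{Proofs of the main results}\label{sec: proofs}

The geometric input is the following result of \cite[Theorem 2.1 and Section 3]{BFK}. \emph{If the normal sphere bundle to a soul of one metric in $\RK(V)$ has no section, then every $h\in\RK(V)$ has a unique soul $S_h$, and $h\mapsto S_h$ is a continuous map to the space of compact submanifolds of $V$ with the smooth topology.} All these souls are homotopy equivalent to $V$, so they have the same dimension $k$.

For such $V$ let $\mathcal R'$ be the space of pairs $(h,H)$, where $h\in\RK(V)$ and $H$ is a continuous rank $k$ subbundle of $TV$ that restricts to $TS_h$ along $S_h$. We view subbundles as sections of the Grassmann bundle, with the compact-open topology.

\begin{lem}\label{lem: gauss}
The projection $\mathcal R'\to\RK(V)$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
Let $h_y$, $y\in D^a$, be a continuous family of metrics. It is enough to extend any lift over $\partial D^a$ to a lift over $D^a$. Let $S_0$ be the soul of $h_0$. The maps
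\[
\Diff V\to\Emb(S_0,V)\to\Emb(S_0,V)/\Diff S_0
\]
are fibrations, see \cite[Section 2]{BFK}. So there is a continuous family $\psi_y\in\Diff V$ with $\psi_y(S_0)=S_{h_y}$. After pulling back by $\psi_y$, we have to extend a section of a Grassmann bundle from $(\partial D^a\times V)\cup(D^a\times S_0)$ to $D^a\times V$. This is possible because the former space is a deformation retract of the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $S=S_g$ and $l=n-k$. A vector bundle of rank greater than $k$ over $S$ has a nowhere zero section, so $3\le l\le k$ and $n\ge 6$. Fix $(g,H)\in\mathcal R'$ and $x\in S$, and identify $(T_xV,T_xS)$ with $(\R^n,\R^k)$. Evaluation of subbundles at $x$ is a map $\Gamma\colon\mathcal R'\to\Gr$ to the Grassmannian of $k$-planes in $\R^n$. Let $\varpi\colon SO(n)\to\Gr$ be the orbit map through $\R^k$. The identity component of its fiber is $G=SO(k)\times SO(l)$.

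Let $I$ be the set of integers $i$ with $k\le 2i\le n-2$. For $i\in I$ take $\delta_i$ and $\gamma_i$ from Theorem~\ref{thm: realize}. For $F\in\Bun(TV)$ let $F^*H$ be the subbundle $F^{-1}(H)$ of $TV$. Since the soul of $\phi^*g$ is $\phi^{-1}(S)$, the formula
\[
f_i(y)=\bigl(\delta_i(y)^*g,\ (d\delta_i(y))^*H\bigr)
\]
defines a map $f_i\colon S^{4i-1}\to\mathcal R'$. The plane $(F^*H)_x$ depends continuously on $F\in\Bun(TV)$, and $d\delta_i\simeq\gamma_i$. Hence
\begin{equation}\label{form: gauss}
\Gamma\circ f_i\simeq\varpi\circ\beta_i,
\end{equation}
where $\beta_i\colon S^{4i-1}\to SO(n)$ is homotopic in $GL_n(\R)$ to the pointwise inverse of $(\gamma_i)_x$.

Let $z_i\in H^{4i-1}(SO(n);\Q)$ be the cohomology suspension of $p_i$. Then $\beta_i^*z_i\ne 0$. For an oriented bundle of rank at most $2i$, the class $p_i$ is either zero or the square of the Euler class. Since $l\le k\le 2i$, the Whitney sum formula shows that $p_i$ restricts to a decomposable class on $BG$. The cohomology suspension kills decomposable classes, so $z_i$ restricts to zero on $G$.

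Apply Lemma~\ref{lem: sphere} to the complex obtained from $SO(n)$ by collapsing $G$ to a point. We get a map $\rho_i\colon SO(n)\to S^{4i-1}$ that is constant on $G$ and such that $\rho_i\circ\beta_i$ has nonzero degree. For $i'\ne i$ the class of $\rho_{i'}\circ\beta_i$ has finite order. Replacing each pair $\delta_i$, $\gamma_i$ by a multiple, we arrange that these classes vanish. Let $d$ be the absolute value of the product of the degrees of the maps $\rho_i\circ\beta_i$. Then the composite
\[
\bigoplus_{i\in I}\pi_jS^{4i-1}\xrightarrow{\ \sum\beta_{i*}\ }\pi_jSO(n)\xrightarrow{\ (\rho_{i*})\ }\bigoplus_{i\in I}\pi_jS^{4i-1}
\]
is diagonal, and it becomes an isomorphism after inverting $d$.

Suppose that $\sum f_{i*}$ kills an element $u$ of the left-hand group. By (\ref{form: gauss}) the image of $u$ in $\pi_jSO(n)$ lies in the kernel of $\varpi_*$. It thus comes from $\pi_jG$, and is killed by every $\rho_{i*}$. So $u$ is annihilated by a power of $d$. In view of Lemma~\ref{lem: gauss} this proves (c), and (b) follows.

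The same argument shows that $\Gamma\circ f_i$ has infinite order in $\pi_{4i-1}\Gr$. Let $i$ be the largest element of $I$. Then $i\ge 2$, and $i\ge 5$ if $n\ge 12$. Theorem~\ref{thm: torsion} applied to $S^{4i-1}\to\mathcal R'\to\Gr$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: low}]
Set $l=n-k$, $a=m-n$, and $j=a+l=m-k\ge 1$. Recall that the invariant $\alpha\colon\Omega^{\mathrm{Spin}}_*\to KO_*$ is a ring homomorphism that vanishes on manifolds of positive scalar curvature~\cite{Hit}.

{\bf Step 1: Suspending Hitchin's class.}
By~\cite{CSS}, for $m\ge n\ge 6$ and $m\equiv 0,1\pmod 8$ there is an element of order two in $\pi_a\Diff(D^n,\partial)$ whose associated homotopy $(m+1)$-sphere $\Sigma$ has $\alpha(\Sigma)\ne 0$. Represent it by a smooth family $\phi_b$, $b\in\R^a$, of diffeomorphisms of $\R^n$ such that $\Phi(z,b)=(\phi_b(z),b)$ is a compactly supported diffeomorphism of $\R^m$. Then $\Sigma$ consists of two disks glued via $\Phi$.

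Identify $V$ with the total space of the normal bundle $\nu$ of $S$, and identify the part over a coordinate ball with $\R^k\times\R^l$. Let $t_v$ be the translation by $(0,v)$, and set
\[
\delta(b,v)=t_v\,\phi_b\,t_v^{-1}\in\Diff V\qquad\text{for }(b,v)\in\R^a\times\R^l .
\]
On any compact subset of $V$ this is the identity when $(b,v)$ is large. So $\delta$ extends to $S^j=\R^j\cup\{\infty\}$ with $\delta(\infty)=\mathrm{id}$. The construction respects pointwise composition, and hence $[\delta]$ has order at most two. It remains to show that $\delta^*g$ is not null-homotopic in $\RK(V)$.

Let $F$ be the diffeomorphism of $V\times S^j$ defined by $\delta$. Gluing two copies of $V\times D^{j+1}$ via $F$ gives a smooth $V$-bundle $W\to S^{j+1}$.

{\bf Step 2: A submanifold that contains $\Sigma$.}
On the chart $\R^n\times\R^j$ of $V\times S^j$ use coordinates $(x,w,b,v)$, where $(x,w+v)$ is the point of $\R^k\times\R^l$. In these coordinates $F$ acts by $\Phi$ on $(x,w,b)$ and fixes $v$, while $S\times S^j$ is the graph $v=-w$. Pick a compactly supported smooth function $\chi(x,w,b)$ equal to $1$ on the support of $\Phi$. The graphs $v=(s\chi-1)w$, $s\in[0,1]$, give an isotopy from $S\times S^j$ to an $F$-invariant submanifold, on which $F$ acts by $\Phi$ extended by the identity.

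Extend this to an ambient isotopy and conjugate $F$ by it. We see that $F$ is isotopic to a diffeomorphism that preserves $S\times S^j$ and acts there by $\Phi$. Thus $W$ contains the closed submanifold
\[
T=(S\times D^{j+1})\cup_\Phi(S\times D^{j+1})\cong(S\times S^{j+1})\,\#\,\Sigma ,
\]
and the inclusion $T\to W$ is a homotopy equivalence.

{\bf Step 3: A submanifold of positive scalar curvature.}
Suppose that $\delta^*g$ is null-homotopic. Then the fibers of $W$ carry complete metrics of $K\ge 0$ that vary continuously over $S^{j+1}$. We claim that they have a continuous family of souls. Unless $\nu$ is a trivial line bundle, this is the result of~\cite{BFK} quoted above.

If $\nu$ is a trivial line bundle, then $V$ has two ends, so every metric in $\RK(V)$ splits as the product of a soul and $\R$. We take the soul through a point $x_0\in S$ outside the coordinate ball; note that $\delta$ fixes $x_0$. There is a unique line through $x_0$, and a limit of lines is a line. So the parallel unit field along the $\R$-factor, directed towards a fixed end, depends continuously on the metric. The same then holds for the function that has this gradient and vanishes at $x_0$, and for its zero set, which is the soul.

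A closed manifold of $K\ge 0$ is flat if and only if it is aspherical~\cite{CG}, so none of these souls is flat. The induced metric $h$ on each of them therefore has scalar curvature that is nonnegative and not identically zero. Its conformal Laplacian $L_h$ is invertible, and the solution of $L_hu=1$ is positive by the maximum principle. The metric $u^{4/(k-2)}h$ has positive scalar curvature and depends continuously on $h$.

After a small perturbation, the union of the souls becomes a smooth subbundle $T'\subset W$ with a smooth fiberwise metric of positive scalar curvature. Shrinking the fibers of a Riemannian submersion metric gives positive scalar curvature on $T'$. The inclusion $T'\to W$ is a homotopy equivalence, because it is one on each fiber.

{\bf Step 4: Comparing the two submanifolds.}
Use $\Z_2$ coefficients if $l=1$, and $\Z$ coefficients if $l=2$; in the latter case $W$, $T$ and $T'$ are orientable. With suitable orientations, $T$ and $T'$ represent the same generator of $H_{m+1}(W)$. So they have the same Poincar\'e dual in $H^l_c(W)$. Since $MO(1)=K(\Z_2,1)$ and $MSO(2)=K(\Z,2)$, their Pontryagin--Thom maps are homotopic relative to the complement of a compact set. Transversality~\cite{Tho} gives a compact bordism $B\subset W\times[0,1]$ from $T$ to $T'$.

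The normal bundle $\nu_B$ of $B$ is determined by its first Stiefel--Whitney class if $l=1$, and by its Euler class if $l=2$. This class is the restriction of a class on $W\times[0,1]$. Hence $\nu_B\cong r^*\nu_T$, where $\nu_T$ is the normal bundle of $T$ and $r\colon B\to T$ is the restriction of a deformation retraction. Cancelling $\nu_B$ from the tangent bundle of $W\times[0,1]$ along $B$, we find that the tangent bundle of $B$ is stably the pullback via $r$ of the tangent bundle of $T$.

In cases (i) and (iii) the manifold $T$ is spin, and hence so is $B$. As $S\times S^{j+1}$ has a metric of positive scalar curvature, any spin structure on $B$ gives
\[
0=\alpha(T')=\alpha(T)=\alpha(S\times S^{j+1})+\alpha(\Sigma)=\alpha(\Sigma),
\]
which is a contradiction.

In case (ii) the line bundle $\nu_T$ is pulled back from $S$, because $S^{j+1}$ is simply-connected. So $W$ is spin. Let $\hat B$ be the unit circle bundle of $\nu_B\oplus\R$, and define $\hat T$, $\hat T'$ and $\hat S$ in the same way. The stable tangent bundle of $\hat B$ is pulled back from $W$, so $\hat B$ is spin. The circle bundle has a section, whose dual class in $H^1(\hat B;\Z_2)$ is nonzero on the fibers. Twisting by this class where necessary, we choose a spin structure on $\hat B$ that is non-bounding on the fibers.

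The manifolds $\hat T'$ and $\hat S\times S^{j+1}$ have metrics of positive scalar curvature, the first because it is a flat circle bundle over $T'$ with structure group $\Z_2$. The circle bundle over the trace of the connected sum is a spin bordism from $\hat T$ to the disjoint union of $\hat S\times S^{j+1}$ and $\Sigma\times S^1$. Therefore
\[
0=\alpha(\hat T')=\alpha(\hat T)=\alpha(\Sigma)\cdot\eta,
\]
where $\eta$ generates $KO_1$. For $m\equiv 0\pmod 8$ multiplication by $\eta$ is an isomorphism $KO_{m+1}\to KO_{m+2}$, so this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: examples}]
The manifolds in (1) and (5)--(7) are quotients of the product of a closed manifold of $K\ge 0$ and a Euclidean space by a free isometric action of a compact group. So they carry complete metrics of $K\ge 0$. For (2) and (3) such metrics are constructed in~\cite{GZ1}, and for (4) in \cite[Theorem 1]{GZ2}. In (8) take the product metric.

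All the bundles have rank at least $3$, and none has a nowhere zero section. Indeed, in (1) this follows from the Poincar\'e--Hopf theorem. In (2) a section would trivialize the bundle, since plane bundles over these spheres are trivial. In (3) and (5) the Euler class is nonzero, in (6) and (7) the top Stiefel--Whitney class is nonzero, and in (4) it is assumed. In (8) a section would restrict to one over a slice.

Vector bundles over closed manifolds with diffeomorphic total spaces have fiber homotopy equivalent sphere bundles, see \cite[Section 3]{BFK}. Hence the soul of any $g\in\RK(V)$ satisfies the hypotheses of Theorem~\ref{thm: main}.
\end{proof}

\end{document}
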